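\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Ell}{\mathrm{ell}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\unip}{\mathrm{unip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hu}{\mathrm{hu}}
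\newcommand{\re}{\mathfrak{R}}
\newcommand{\im}{\mathfrak{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\title[The dominant term of the beyond endoscopy trace formula]{The dominant term of the beyond endoscopy trace formula for $\GL_2$: continuation to the plane and cancellation of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the beyond endoscopy trace formula for $\GL_2$ over $\Q$, for holomorphic forms of full level and the symmetric power $\sigma_k$. Warade continued the dominant term of its elliptic part to $\re(s)\geq 0$. We show that this term is holomorphic on all of $\C$ apart from a pole of exact order $k$ at $s=1$, and we prove the analogue for reducible representations. The hyperbolic and unipotent terms were expected to cancel this pole. We show that they do so only for $k=1$; otherwise they leave a pole of exact order $\max(k-2,1)$, which a change of smoothing removes. Using symmetric power functoriality, we also continue the whole elliptic part past $\re(s)=1$. Its holomorphy in $\re(s)>\frac12$, $s\neq1$, for all sums of symmetric powers is equivalent to the Lindel\"of hypothesis. Finally, the semisimple part of the trace formula is meromorphic on $\C$ if and only if $k\leq4$.
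\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a cuspidal Hecke eigenform for $\SL_2(\Z)$, with normalized Satake parameters $g_{f,p}\in\SL_2(\C)$. Every finite-dimensional representation $\rho$ of the dual group $\GL_2(\C)$ gives an Euler product
\[
L(s,f,\rho)=\prod_p\det\big(1-\rho(g_{f,p})p^{-s}\big)^{-1}.
\]
The poles of such $L$-functions should detect functorial transfers. In \emph{Beyond Endoscopy} \cite{Langlands}, Langlands proposed to find them with the trace formula. In the variant suggested by Sarnak \cite{Sarnak}, the $L$-functions themselves form the spectral side. For a fixed weight $2\kappa\geq4$ and large $\re(s)$, the resulting identity is
\begin{equation}\label{eq:TF}
\sum_f L(s,f,\rho)=T^\rho_{\Ell}(s)+T^\rho_{\hyp}(s)+T^\rho_{\unip}(s)+T^\rho_{\id}(s).
\end{equation}
The problem is to continue the elliptic, hyperbolic, unipotent and identity terms on the right, and to compare their poles.

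Frenkel, Langlands and Ng\^o \cite{FLN} proposed to treat the elliptic part by Poisson summation in the trace variable. The frequency $\xi=0$ is called the dominant term. Altu\u{g} \cite{AltugI,AltugIII} carried this out for the standard representation. He found that the main term of the frequency $\xi=0$ cancels that of the hyperbolic contribution, and, like Arthur \cite[Problem VI]{Arthur}, he asked for an explanation. Cheng has since allowed ramification \cite{Cheng5}, and has treated the symmetric square when the trace formula is simple \cite{ChengSym}. In the latter work the nonzero frequencies enter the main term.

For an arbitrary symmetric power $\sigma_k$, Warade \cite{Warade} obtained the elliptic part by the method of Zagier and Jacquet--Zagier \cite{Zagier,JZ} and smoothed it with a theta series. The main theorem of \cite{Warade}, whose proof is written for even $k$, states that the dominant term $T^{k,\xi=0}_{\Ell}(s)$ is meromorphic in $\re(s)\geq0$ with a pole of order $k$ at $s=1$. That paper also expresses the expectation that the hyperbolic and unipotent contributions cancel this pole.

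Our first result extends the continuation to the whole plane and shows that there is no other pole. Throughout, $\rho$ is a nonzero direct sum of representations $\sigma_k$ with $k\geq1$. We write $N=\dim\rho$ and $\nu=2\kappa-1$, and $n_m$ is the multiplicity of the weight $m$ of $\SL_2(\C)$ in $\rho$.

\begin{theorem}\label{thm:dominant}
The function $(s-1)^{N-1}\,T^{\rho,\xi=0}_{\Ell}(s)$ is entire, and its value at $s=1$ is
\[
\frac{1}{2\pi\nu}\int_{\R}\prod_{m>0}\Big(1+\frac{m^2t^2}{4}\Big)^{-n_m}dt>0 .
\]
In particular, for every $k\geq1$, the dominant term $T^{k,\xi=0}_{\Ell}(s)$ is holomorphic on $\C\setminus\{1\}$ and has a pole of exact order $k$ at $s=1$.
\end{theorem}

The second result settles the expected cancellation. The dominant term depends on the smoothing, which we describe by an \emph{admissible} function $G$ (Definition \ref{def:adm}). The theta series of \cite{Warade} corresponds to $G=1$, and this choice is understood unless we say otherwise. Theorem \ref{thm:dominant} holds for every admissible $G$.

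\begin{theorem}\label{thm:cancel}
The sum $T^{k,\xi=0}_{\Ell}+T^k_{\hyp}+T^k_{\unip}$ continues meromorphically to a neighborhood of $s=1$.
\begin{enumerate}
\item For $G=1$, it is holomorphic at $s=1$ if $k=1$, and has a pole there of exact order $\max(k-2,1)$ if $k\geq2$.
\item For each $k$, there is an admissible polynomial $G$ for which it is holomorphic at $s=1$.
\item No admissible $G$ has this property for infinitely many $k$.
\end{enumerate}
\end{theorem}

These two theorems use nothing about cusp forms. We write the dominant term, and also minus the sum of the hyperbolic and unipotent terms, as integrals over $\re(w)=0$ of the Eisenstein $L$-function $\prod_m\zeta(s-mw/2)^{n_m}$. The two kernels are the even parts of
\[
\frac{R(w)}{\nu+w}\qquad\text{and}\qquad\frac{1}{\nu+w},
\]
where $R$ is an explicit quotient of completed zeta functions, times a rational function. The identity $R(0)=1$ accounts for the cancellation found by Altu\u{g}. The kernels differ at second order in $w$, and higher symmetric powers detect the difference. The poles of $R$ at the zeros of $\zeta(1+w)$ produce no poles in $s$, because $n_{m-2}\geq n_m$ for $m\geq1$.

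We next consider the whole elliptic part. Put $h=\sum_{m>0}n_m$, so that $h=\lceil k/2\rceil$ for $\sigma_k$. Let $\beta_h$ be the mean square exponent in the divisor problem for $\zeta^h$, recalled in Section \ref{sec:hyp}. It satisfies $\beta_h\leq\frac{h-1}{h+1}$, and its first four values are $0,\frac14,\frac13,\frac38$.

\begin{theorem}\label{thm:elliptic}
\leavevmode
\begin{enumerate}
\item The elliptic part $T^\rho_{\Ell}(s)$ is meromorphic in $\re(s)>\beta_h$. It has a pole of exact order $N-1$ at $s=1$, which $T^\rho_{\hyp}+T^\rho_{\unip}$ cancels completely. Its only other possible poles in this half-plane are $s=\frac12$ and $s=\frac13$. For $\rho=\sigma_1,\sigma_2$ it is meromorphic on $\C$.
\item The contribution $T^{k,\xi\neq0}_{\Ell}$ of the nonzero frequencies is holomorphic at $s=1$ if $k=1$, and has a pole there of exact order $\max(k-2,1)$ if $k\geq2$.
\item The Lindel\"of hypothesis for $\zeta$ holds if and only if, for every $\rho$, the function $T^\rho_{\Ell}(s)$ continues holomorphically to $\re(s)>\frac12$, $s\neq1$.
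\end{enumerate}
\end{theorem}

Our last result shows that, for $k\geq5$, the terms of \eqref{eq:TF} cannot all be continued even to the closed half-plane $\re(s)\geq0$.

\begin{theorem}\label{thm:boundary}
The unipotent term $T^k_{\unip}$ and the semisimple part $T^k_{\Ell}+T^k_{\hyp}+T^k_{\id}$ are meromorphic in $\re(s)>0$. For $k\leq4$ both are meromorphic on $\C$. For $k\geq5$ both have the line $\re(s)=0$ as natural boundary.
\end{theorem}

Theorem \ref{thm:elliptic}, and the assertion on the semisimple part in Theorem \ref{thm:boundary}, use the theorem of Newton and Thorne \cite{NT}. They therefore give no new proof of the continuation of symmetric power $L$-functions. For $k\geq3$ we do not determine the full domain of meromorphy of $T^k_{\Ell}$ alone. Our deduction of the Lindel\"of hypothesis in Theorem \ref{thm:elliptic}(3) uses reducible $\rho$.

The paper is arranged as follows. We first write down the terms of \eqref{eq:TF}, apply Poisson summation, and compute the zero frequency in closed form. We then prove a general continuation result and deduce Theorem \ref{thm:dominant}. After that we treat the hyperbolic and unipotent contributions, and then the whole elliptic part. The last section studies the Euler product behind Theorem \ref{thm:boundary}.

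\subsection{Notations and Conventions}
\begin{itemize}
\item[-] Our $s$ is the variable $s_B$ of \cite{Warade}. The residue in the Eisenstein variable has already been taken. A superscript $k$ stands for $\rho=\sigma_k$.
\item[-] Representations are restricted to $\SL_2(\C)$, and $[V:\sigma_j]$ is the multiplicity of $\sigma_j$ in $V$. The weights of $\sigma_k$ are $k,k-2,\dots,-k$. Hence
\begin{equation}\label{eq:weights}
n_{-m}=n_m,\qquad N=2h+n_0,\qquad n_{m-2}\geq n_m\quad(m\geq1).
\end{equation}
Sums and products over $m$ run over the distinct weights of $\rho$.
\item[-] $\tau_w(n)=\sum_{ab=n}(a/b)^{w/2}$, and $\delta_\square$ is the characteristic function of the squares. The coefficients of $\zeta^h$ are $d_h(n)$.
\item[-] $\Lambda(w)=w(w-1)\pi^{-w/2}\Gamma(w/2)\zeta(w)$. This function is entire, with $\Lambda(w)=\Lambda(1-w)$ and $\Lambda(0)=1$.
\item[-] $\int_{(c)}$ is the integral upwards along $\re(w)=c$. Implied constants may depend on $\kappa$, $\rho$ and $G$.
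\end{itemize}

\section{Basic functions and the trace formula}
The basic function of $\rho$ is a Dirichlet series in the normalized Hecke operators. Its coefficients are the plethysm multiplicities
\[
c_\rho(d,n)=\prod_p\big[\Sym^{v_p(d)}\rho:\sigma_{v_p(n)}\big].
\]
For an arithmetic function $A$ of polynomial growth and for large $\re(s)$, we accordingly put
\[
\mathcal T^\rho[A](s)=\sum_{d\geq1}d^{-s}\sum_{n\geq1}c_\rho(d,n)A(n).
\]
The inner sum is finite. If $A(n)=\prod_p\tr\sigma_{v_p(n)}(g_p)$ with $g_p\in\SL_2(\C)$, it equals $\prod_p\tr\Sym^{v_p(d)}\rho(g_p)$, and so
\[
\mathcal T^\rho[A](s)=\prod_p\det\big(1-\rho(g_p)p^{-s}\big)^{-1}.
\]
For the normalized Hecke eigenvalues $\lambda_f(n)$ this is $L(s,f,\rho)$. For $g_p=\mathrm{diag}(p^{w/2},p^{-w/2})$ we obtain
\begin{equation}\label{eq:Z}
\mathcal T^\rho[\tau_w](s)=Z(s,w):=\zeta(s)^{n_0}Z^*(s,w),\qquad Z^*(s,w)=\prod_{m\neq0}\zeta\Big(s-\frac{mw}{2}\Big)^{n_m}.
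\end{equation}
For even symmetric powers this product is computed in \cite[\S11]{Warade}. When $\re(w)=0$ we have $\sum_nc_\rho(d,n)|\tau_w(n)|\leq d_N(d)$, so the series converges absolutely for $\re(s)>1$, uniformly in $w$. Both $Z$ and $Z^*$ are even in $w$.

Define $F(\cos\theta)=-\pi^{-1}\sin\nu\theta$ for $0<\theta<\pi$, and $F(y)=0$ for $|y|\geq1$. Let $L(w,\Delta)$ be the Zagier $L$-function, recalled in the next section. The Eichler--Selberg trace formula \cite[\S\S3--4]{AltugIII} says that $\sum_f\lambda_f(n)$ is the sum of
\begin{align*}
A_{\Ell}(n)&=\sum_{t^2<4n}F\Big(\frac{t}{2\sqrt n}\Big)L(1,t^2-4n), & A_{\unip}(n)&=-\frac12\delta_\square(n),\\
A_{\hyp}(n)&=-\frac12\sum_{\substack{ab=n\\ a\neq b}}\min\Big(\frac ab,\frac ba\Big)^{\nu/2}, & A_{\id}(n)&=\frac{\nu}{12\sqrt n}\,\delta_\square(n).
\end{align*}
Setting $T^\rho_\bullet=\mathcal T^\rho[A_\bullet]$ gives \eqref{eq:TF}. We abbreviate $T^\rho_{\hu}=T^\rho_{\hyp}+T^\rho_{\unip}$.

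\begin{remark}
For $\rho=\sigma_k$, the coefficient $c_\rho(d,n)$ vanishes unless $n=d^k/u^2$ for an integer $u$, and it then equals the coefficient $C_k(d,u)$ of \cite{Warade}. Thus $T^k_{\Ell}$ is the elliptic part of \cite[\S8]{Warade}, up to an overall sign: the archimedean factor printed in \cite[\S5]{Warade} is $-F$. We use the sign for which \eqref{eq:TF} holds.
\end{remark}

\section{Smoothing and Poisson summation}
\subsection{The Zagier $L$-function}
For $\Delta\equiv0,1\bmod4$, let $r_c(\Delta)$ be the number of $x\bmod 2c$ with $x^2\equiv\Delta\bmod 4c$. Then
\begin{equation}\label{eq:Lzag}
L(w,\Delta)=\frac{\zeta(2w)}{\zeta(w)}\sum_{c\geq1}\frac{r_c(\Delta)}{c^w}=\sum_{q\geq1}\frac{\ell_q(\Delta)}{q^w},\qquad
\ell_q(\Delta)=\sum_{\substack{lf^2=q,\ f^2\mid\Delta\\ \Delta/f^2\equiv0,1\ (4)}}f\Big(\frac{\Delta/f^2}{l}\Big).
\end{equation}
For $\Delta<0$ the function
\[
L^*(w,\Delta)=(|\Delta|/\pi)^{(w-1)/2}\,\Gamma\big(\tfrac{w+1}{2}\big)L(w,\Delta)
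\]
is entire, is invariant under $w\mapsto1-w$, and decays exponentially in vertical strips. See \cite[Proposition 3]{Zagier} and \cite[\S2]{SY} for these facts.

\begin{definition}\label{def:adm}
An entire function $G$ is \emph{admissible} if $G(w)=G(1-w)$, $G(0)=1$, and $G$ grows at most polynomially in vertical strips. For such $G$ and $x>0$ put
\[
V_G(x)=\frac{1}{2\pi i}\int_{(2)}G(w)\frac{2w-1}{w(w-1)}\,\Gamma\Big(\frac{w+1}{2}\Big)x^{1-w}\,dw .
\]
\end{definition}

The function $L^*(w,\Delta)G(w)\frac{2w-1}{w(w-1)}$ changes sign under $w\mapsto1-w$. Its residues at $0$ and $1$ both equal $L(1,\Delta)$. Moving its integral from $\re(w)=2$ to $\re(w)=-1$ therefore gives
\begin{equation}\label{eq:afe}
L(1,\Delta)=\sum_{q\geq1}\frac{\ell_q(\Delta)}{q}\,V_G\Big(q\sqrt{\pi/|\Delta|}\Big)\qquad(\Delta<0).
\end{equation}

\subsection{The zero frequency}
We insert \eqref{eq:afe} in $A_{\Ell}(n)$. The coefficient $\ell_q(t^2-4n)$ has period $4q$ in $t$; let $M_q(n)$ be its mean value. Since $V_G$ and its derivatives decay rapidly at infinity, the remaining factor is a smooth, compactly supported function of $t$. Poisson summation applies for each $q$, and the frequency $\xi=0$ contributes
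\begin{equation}\label{eq:A0}
A_0(n)=2\sqrt n\sum_{q\geq1}\frac{M_q(n)}{q}\int_{-1}^1F(y)\,V_G\Big(\frac{\sqrt\pi\,q}{2\sqrt{n(1-y^2)}}\Big)dy .
\end{equation}
The dominant term is $T^{\rho,\xi=0}_{\Ell}=\mathcal T^\rho[A_0]$, and $T^{\rho,\xi\neq0}_{\Ell}=T^\rho_{\Ell}-T^{\rho,\xi=0}_{\Ell}$.

\begin{remark}
For $G=1$, Mellin inversion gives $V_1(x)=\Gamma(1,x^2)+x\,\Gamma(\frac12,x^2)$ in terms of incomplete gamma functions. In the notation of \cite[\S9]{Warade} we have $M_q(n)=\frac1{4q}\sum_{lf^2=q}f\,\Kl_{l,f}(0,n)$. Hence \eqref{eq:A0} with $G=1$ gives exactly the dominant term of \cite[\S10]{Warade}, with the sign fixed above.
\end{remark}

The next lemma is \cite[Corollary 5.4]{AltugI}; see also \cite[\S11]{Warade}. We give a short proof in the manner of \cite[\S2]{SY}.

\begin{lemma}\label{lem:mean}
For $\re(w)>1$ we have, with absolute convergence,
\[
\sum_{q\geq1}\frac{M_q(n)}{q^{w}}=\frac{\zeta(2w)}{\zeta(1+w)}\,n^{-w/2}\tau_w(n).
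\]
\end{lemma}
\begin{proof}
The substitution $x=2a-t$ shows that $r_c(t^2-4n)$ counts the $a\bmod c$ with $a(t-a)\equiv n\bmod c$. Its mean over $t$ is therefore
\[
\frac1c\,\#\{(a,b)\bmod c: ab\equiv n\}=\frac1c\sum_{e\mid(c,n)}e\,\varphi(c/e),
\]
where $e=(a,c)$. The Dirichlet series of these means is $\zeta(w)\zeta(1+w)^{-1}\sum_{e\mid n}e^{-w}$. Now use \eqref{eq:Lzag}.
\end{proof}

Define
\[
B(w)=\prod_{j=2}^{\kappa-1}\frac{2j-1-w}{2j-1+w},\qquad R(w)=\frac{\Lambda(2w)}{\Lambda(1+w)}B(w),
\]
and
\[
W_G(w)=\frac12\Big(\frac{G(w)R(w)}{\nu+w}+\frac{G(-w)R(-w)}{\nu-w}\Big).
\]
The function $R$ is holomorphic on $\re(w)\geq0$, and $R(0)=1$. It decays exponentially in the strip $0\leq\re(w)\leq2$, by Stirling's formula and the classical logarithmic bound for $1/\zeta(1+w)$.

\begin{proposition}\label{prop:closed}
For every $n\geq1$,
\[
A_0(n)=\frac1{2\pi i}\int_{(0)}W_G(w)\tau_w(n)\,dw .
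\]
\end{proposition}
\begin{proof}
We use Cauchy's beta integral
\[
\int_0^\pi e^{i\nu\theta}\sin^w\theta\,d\theta=\frac{\pi e^{i\pi\nu/2}\,\Gamma(w+1)}{2^w\,\Gamma(1+\frac{w+\nu}{2})\Gamma(1+\frac{w-\nu}{2})}.
\]
Together with the recursion for $\Gamma$, it gives
\[
\int_{-1}^1F(y)(1-y^2)^{(w-1)/2}dy=\frac{2^{1-w}\,\Gamma(w+1)}{\Gamma(\frac{w+1}{2})^2}\cdot\frac{w-1}{w+1}\cdot\frac{B(w)}{\nu+w}.
\]
Insert the definition of $V_G$ in \eqref{eq:A0}. The sum and both integrals converge absolutely, and Lemma \ref{lem:mean} yields
\[
A_0(n)=\frac1{2\pi i}\int_{(2)}\left[\frac{2(2w-1)}{w+1}\,\pi^{\frac{1-w}{2}}\frac{\Gamma(w)\zeta(2w)}{\Gamma(\frac{w+1}2)\zeta(1+w)}\right]\frac{G(w)B(w)}{\nu+w}\,\tau_w(n)\,dw .
\]
The bracket is $\Lambda(2w)/\Lambda(1+w)$. We move the contour to $\re(w)=0$, meeting no pole, and use $\tau_w=\tau_{-w}$.
\end{proof}

\section{Dominant term of the elliptic part}
For a function $W$ integrable on the imaginary axis, put
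\[
J_W(s)=\frac1{2\pi i}\int_{(0)}W(w)Z(s,w)\,dw\qquad(\re(s)>1).
\]
Proposition \ref{prop:closed} and \eqref{eq:Z} show that
\begin{equation}\label{eq:domJ}
T^{\rho,\xi=0}_{\Ell}=J_{W_G}.
\end{equation}
Such integrals have the shape of a continuous spectrum contribution, and we continue them by the contour deformation that is standard in that setting.

\begin{proposition}\label{prop:cont}
Let $W\neq0$ be an even meromorphic function on $\C$ with no pole on $i\R$, and let $-\infty\leq\beta<1$. Assume that
\begin{itemize}
\item[(a)] $\zeta(1+w)W(w)$ is holomorphic in $\re(w)<0$;
\item[(b)] $\int_{|t|>T}|W(it)Z^*(s,it)|\,dt\to0$ as $T\to\infty$, locally uniformly in $\re(s)>\beta$.
\end{itemize}
Then $J_W$ is meromorphic in $\re(s)>\beta$, and holomorphic there except possibly at $s=1$. Write $W(w)=aw^{2r}+O(w^{2r+2})$ with $a\neq0$.
\begin{enumerate}
\item If $r<h$, then $J_W$ has a pole of exact order $N-1-2r$ at $s=1$, with leading coefficient
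\[
\frac{(-1)^ra}{2\pi}\int_\R t^{2r}\prod_{m>0}\Big(1+\frac{m^2t^2}{4}\Big)^{-n_m}dt .
\]
\item If $r\geq h$, then $\zeta(s)^{-n_0}J_W(s)$ is holomorphic at $s=1$, with value
\[
\frac1{2\pi}\int_\R W(it)Z^*(1,it)\,dt.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
For $s\neq1$, the poles of $Z(s,\cdot)$ are among the distinct points $w_m=2(s-1)/m$, $m\neq0$. When $W$ is holomorphic at these points, put
\[
S(s)=\sum_{m>0}\Res_{w=w_m}W(w)Z(s,w).
\]
This is a holomorphic function of such $s$. By evenness, the corresponding sum over $m<0$ is $-S(s)$.

\emph{Step 1: crossing the line $\re(s)=1$.} Fix $Y>0$ and let $|\im(s)|<Y$. Choose $0<\varepsilon<1-\beta$ so that $W$ is holomorphic on the rectangle $|\re(w)|\leq\varepsilon$, $|\im(w)|\leq2Y$. Let $\mathcal C$ be the imaginary axis with the segment $[-2iY,2iY]$ replaced by the right half of the boundary of this rectangle. For $1<\re(s)<1+\varepsilon/2$ the residue theorem gives
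\begin{equation}\label{eq:strip}
J_W(s)=\frac{\zeta(s)^{n_0}}{2\pi i}\int_{\mathcal C}W(w)Z^*(s,w)\,dw-S(s).
\end{equation}
For $|\re(s)-1|<\varepsilon/2$, all the $w_m$ lie inside the rectangle. By (b) the integral in \eqref{eq:strip} is holomorphic in this region, so \eqref{eq:strip} continues $J_W$ to the region with $s=1$ removed. When $\re(s)<1$ we move $\mathcal C$ back to the imaginary axis, crossing the $w_m$ with $m<0$. This gives
\begin{equation}\label{eq:left}
J_W(s)=\frac1{2\pi i}\int_{(0)}W(w)Z(s,w)\,dw-2S(s).
\end{equation}
By (b), the last integral is holomorphic in $\beta<\re(s)<1$.

\emph{Step 2: $S$ is holomorphic in $\re(s)<1$.} Let $\re(s_*)<1$ and $m>0$, and suppose that $w_*=2(s_*-1)/m$ is a pole of $W$. Put $u=s-1-mw/2$. The weights $m$ and $m-2$ contribute to $Z$ the factor
\[
\zeta(1+u)^{n_m}\,\zeta(1+w+u)^{n_{m-2}},
\]
and all other factors are holomorphic near $(s_*,w_*)$. Let $b_1,b_2,\dots$ denote functions holomorphic near that point. Since $\zeta(1+w+u)=\zeta(1+w)+ub_1$, we have
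\[
\zeta(1+w+u)^{n_{m-2}}=\zeta(1+w)\,b_2+u^{n_{m-2}}\,b_3 .
\]
Now (a) and the inequality $n_{m-2}\geq n_m$ of \eqref{eq:weights} give
\[
W(w)Z(s,w)=u^{-n_m}b_4+W(w)\,b_5 .
\]
For $s\neq s_*$ close to $s_*$, the second term is holomorphic at $w=w_m$. The residue of the first term is a constant multiple of $\partial_w^{n_m-1}b_4(s,w_m)$, which is holomorphic at $s_*$. So the singularity of $S$ at $s_*$ is removable. As $Y$ is arbitrary, $J_W$ is holomorphic in $\re(s)>\beta$, $s\neq1$.

\emph{Step 3: the point $s=1$.} Put $\delta=s-1$, $\eta(z)=z\zeta(1+z)$ and $Q(x)=\prod_{m>0}(1-m^2x^2/4)^{n_m}$. The substitution $w=\delta x$ gives
\begin{align*}
\zeta(s)^{-n_0}S(s)&=\delta^{1-2h}\sum_{m>0}\Res_{x=2/m}\frac{W(\delta x)}{Q(x)}\prod_{m'\neq0}\eta\big(\delta(1-m'x/2)\big)^{n_{m'}}\\
&=\delta^{1-2h+2r}\Big(a\sum_{m>0}\Res_{x=2/m}\frac{x^{2r}}{Q(x)}+O(\delta)\Big),
\end{align*}
where the last bracket is holomorphic at $\delta=0$. If $r<h$, closing the contour to the right shows that the sum of residues is $-\frac1{2\pi i}\int_{(0)}x^{2r}Q(x)^{-1}dx$. With \eqref{eq:strip}, this proves (1).

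If $r\geq h$, the same formula and \eqref{eq:strip} show that $\zeta(s)^{-n_0}J_W(s)$ is holomorphic at $1$. To find its value, let $s$ decrease to $1$ along the real axis. For bounded $t$ we have $Z^*(s,it)\ll|t|^{-2h}$, and (b) controls the tails. Dominated convergence proves (2).
\end{proof}

\begin{remark}
For simple poles, Step 2 says that the residue at $w_m$ contains a factor $\zeta(1+w_m)$. This cancellation is already visible in \cite[\S4.1.2]{AltugIII} and in the residues computed in \cite[\S10]{Warade}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:dominant}]
We apply Proposition \ref{prop:cont} to \eqref{eq:domJ}. Since $W_G$ decays exponentially on $i\R$, condition (b) holds with $\beta=-\infty$. The second summand of $W_G$ is holomorphic in $\re(w)\leq0$. For the first, the definition of $\Lambda$ gives
\[
\frac{w\,\zeta(1+w)R(w)}{\nu+w}=\frac{\pi^{(1+w)/2}\,\Lambda(2w)}{2^\kappa\,\Gamma(\kappa+\frac{w+1}{2})}\prod_{j=2}^{\kappa-1}(2j-1-w),
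\]
which is entire. So (a) holds. Finally $W_G(0)=1/\nu$, and part (1) with $r=0$ gives the theorem.
\end{proof}

\section{Hyperbolic and unipotent contributions}\label{sec:hyp}
\subsection{Continuation}
Put $W_{\hu}(w)=\nu/(\nu^2-w^2)$, the even part of $1/(\nu+w)$. For $x>0$,
\[
\frac1{2\pi i}\int_{(0)}W_{\hu}(w)\,x^{w/2}\,dw=\frac12\min(x,x^{-1})^{\nu/2}.
\]
Summing over $x=a/b$ with $ab=n$, and using \eqref{eq:Z}, we get
\begin{equation}\label{eq:huJ}
T^\rho_{\hu}=-J_{W_{\hu}}.
\end{equation}
This kernel decays only like $|w|^{-2}$, so condition (b) becomes a question about moments of $\zeta$.

Let $\Delta_h(x)=\sum_{n\leq x}d_h(n)-\Res_{z=1}\zeta(z)^hx^z/z$. The exponent $\beta_h$ is the infimum of the $b$ with $\int_1^X\Delta_h(x)^2dx\ll X^{1+2b}$. We use the following classical facts \cite[Chapters 12 and 13]{Titchmarsh}.
\begin{itemize}
\item[-] We have $\frac{h-1}{2h}\leq\beta_h\leq\frac{h-1}{h+1}$. The lower bound is attained for $h\leq4$; the case $h=4$ is due to Heath-Brown \cite{HB}.
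\item[-] The Lindel\"of hypothesis holds if and only if $\beta_h\leq\frac12$ for all $h$ \cite[Theorem 13.4]{Titchmarsh}.
\item[-] By \cite[Theorem 12.5]{Titchmarsh}, $\beta_h$ is the infimum of the $\alpha>0$ for which the left side below is finite, and
\begin{equation}\label{eq:parseval}
\frac1{2\pi}\int_\R\frac{|\zeta(\alpha+it)|^{2h}}{\alpha^2+t^2}\,dt=\int_0^\infty\Delta_h(x)^2x^{-2\alpha-1}dx<\infty\qquad(\beta_h<\alpha<1).
\end{equation}
\end{itemize}

\begin{proposition}\label{prop:hu}
The kernel $W_{\hu}$ satisfies the hypotheses of Proposition \ref{prop:cont} with $\beta=\beta_h$. Hence $T^\rho_{\hu}$ is holomorphic in $\re(s)>\beta_h$, apart from a pole of exact order $N-1$ at $s=1$.
\end{proposition}
\begin{proof}
Condition (a) holds because $\zeta(1-\nu)=\zeta(2-2\kappa)=0$. For (b), the inequality of arithmetic and geometric means gives
\[
|Z^*(s,it)|\leq\frac1{2h}\sum_{m\neq0}n_m\,|\zeta(s-imt/2)|^{2h}.
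\]
It thus suffices that $\int_{|t|>T}|\zeta(\alpha+it)|^{2h}t^{-2}dt\to0$, locally uniformly in $\alpha>\beta_h$. For $\alpha\geq1-\frac1{4h}$ this follows from the bound $\zeta(\alpha+it)\ll|t|^{1/(4h)}$. On a compact subinterval of $(\beta_h,1)$, we use the subharmonicity of $|\zeta(z)^h/z|^2$. It bounds the tail by the tail of the area integral of this function over a slightly wider strip. That area integral is finite by \eqref{eq:parseval}.
\end{proof}

\subsection{Comparison of the kernels}
For $G=1$ and real $t$, put $D(t)=W_{\hu}(it)-W_1(it)$. This function is real and even, and $D(0)=0$.

\begin{lemma}\label{lem:D}
For every $\kappa\geq2$ we have $\nu D(t)\geq t^2/100$ for $0\leq t\leq1$, and
\[
\int_0^\infty D(t)\,|\zeta(1+it)|^2\,dt>0 .
\]
\end{lemma}
\begin{proof}
We have $|R(it)|=|\Lambda(2it)/\Lambda(it)|$ and
\begin{equation}\label{eq:Dlower}
D(t)\geq\frac{\nu}{\nu^2+t^2}-\frac{|R(it)|}{\sqrt{\nu^2+t^2}}=\frac{\nu}{\nu^2+t^2}\Big(1-|R(it)|\sqrt{1+t^2/\nu^2}\Big).
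\end{equation}

\emph{The range $t\leq7$.} Let $\omega=u+i\gamma$ run over the zeros of $\Lambda$ with $\gamma>0$. It is classical that $0<u<1$ and $\gamma>14$, and that
\[
\Lambda(w)=\prod_\omega\Big(1-\frac w\omega\Big)\Big(1-\frac w{\bar\omega}\Big),\qquad\sum_\omega\frac{2u}{|\omega|^2}=1+\frac{\gamma_0}{2}-\frac12\log4\pi>0.02309,
\]
where $\gamma_0$ is Euler's constant; see \cite[Chapter 12]{Davenport} and \cite[Chapter 15]{Titchmarsh}. The symmetry $\omega\mapsto1-\bar\omega$ gives $\sum\gamma^{-2}=\sum2u\gamma^{-2}>0.02309$. Put $a_\omega=(\gamma^2-u^2)|\omega|^{-4}$ and $b_\omega=|\omega|^{-4}$. Then $a_\omega\geq(1-\frac3{196})\gamma^{-2}$, and so
\[
\sum_\omega a_\omega>0.0227,\qquad b_\omega\leq a_\omega/195 .
\]
With $x=t^2$ we have $|\Lambda(it)|^2=\prod_\omega(1-2a_\omega x+b_\omega x^2)$. For $x\leq49$ each factor lies in $(0,1]$. Therefore
\[
|R(it)|^2=\prod_\omega\Big(1-\frac{6a_\omega x-15b_\omega x^2}{1-2a_\omega x+b_\omega x^2}\Big)\leq\exp\Big(-0.0227\,x\Big(6-\frac x{13}\Big)\Big).
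\]
Since $\nu\geq3$ and $\log(1+y)\leq y/\sqrt{1+y}$ for $y\geq0$, we deduce
\[
|R(it)|^2\Big(1+\frac{t^2}{\nu^2}\Big)\leq e^{-xg(x)},\qquad g(x)=0.0227\Big(6-\frac x{13}\Big)-\frac{1}{9\sqrt{1+x/9}}.
\]
The function $g$ is concave, with $g(0)>0.025$, $g(1)>0.025$ and $g(49)>0.006$. By \eqref{eq:Dlower}, $D(t)\geq0$ on $[0,7]$, and on $[0,1]$
\[
\nu D(t)\geq\tfrac9{10}\big(1-e^{-t^2/80}\big)\geq t^2/100 .
\]
The formula $\zeta(z)=\frac1{z-1}+\frac12-z\int_1^\infty(\{y\}-\frac12)y^{-z-1}dy$ gives
\begin{equation}\label{eq:EM}
\Big|\zeta(1+it)-\frac1{it}-\frac12\Big|\leq\frac12\sqrt{1+t^2}.
\end{equation}
Hence $t|\zeta(1+it)|\geq1-t/\sqrt2$ on $(0,1]$, and
\[
\nu\int_0^7D(t)|\zeta(1+it)|^2dt\geq\frac1{100}\int_0^1\Big(1-\frac t{\sqrt2}\Big)^2dt>0.0045 .
\]

\emph{The range $t\geq7$.} Put $c(t)=|R(it)\zeta(1+it)|$ and $y=|\zeta(1+it)|/\sqrt{\nu^2+t^2}$. By \eqref{eq:Dlower},
\[
\nu D(t)|\zeta(1+it)|^2\geq\nu^2y^2-\nu y\,c(t)\geq-c(t)^2/4 .
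\]
We have $|\Lambda(1+it)|^2=t^2(1+t^2)|\zeta(1+it)|^2/\cosh(\pi t/2)$, and \eqref{eq:EM} gives $|\zeta(1+2it)|\leq t+1$. Thus
\[
c(t)^2=\frac{4(1+4t^2)}{1+t^2}\cdot\frac{\cosh(\pi t/2)}{\cosh\pi t}\,|\zeta(1+2it)|^2\leq17(t+1)^2e^{-\pi t/2}.
\]
It follows that $\frac14\int_7^\infty c(t)^2dt\leq\frac{17}4\cdot48\,e^{-7\pi/2}<0.0035$. Adding the two ranges proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
By \eqref{eq:domJ} and \eqref{eq:huJ}, the sum in question is $J_W$, where
\[
W=W_G-W_{\hu}=\text{the even part of }\ \frac{G(w)R(w)-1}{\nu+w}.
\]
This function is nonzero, since $W_G$ decays exponentially on $i\R$ and $W_{\hu}$ does not. It satisfies the hypotheses of Proposition \ref{prop:cont} with $\beta=\beta_h$. Its order of vanishing at $0$ is $2r$, with $r\geq1$ independent of $k$. For $k>2r$ we have $h>r$, so $J_W$ has a pole of exact order $k-2r$. This proves (3).

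For $G=1$, Lemma \ref{lem:D} shows that $r=1$. This proves (1) for $k\geq3$. For $k\leq2$ we have $h=1$, and Proposition \ref{prop:cont}(2) applies. If $k=1$, then $n_0=0$ and there is no pole. If $k=2$, then $n_0=1$ and the pole is at most simple. Its residue is $-\frac1\pi\int_0^\infty D(t)|\zeta(1+it)|^2dt$, which is nonzero by Lemma \ref{lem:D}.

It remains to prove (2). Since $w(1-w)$ is a local coordinate at $0$, there is a polynomial $G_0$ in $w(1-w)$ with $G_0R=1+O(w^{2h})$. For $c\in\C$ and an integer $j\geq0$, the polynomial
\[
G(w)=G_0(w)+c\,\big(w(1-w)\big)^{2h+j}
\]
is admissible and has $r\geq h$. If $k$ is odd, Proposition \ref{prop:cont}(2) finishes the proof.

If $k$ is even, at most a simple pole remains. Its residue is an affine function of $c$ with slope
\[
\mu_j=\frac1{2\pi i}\int_{(0)}\big(w(1-w)\big)^j\Phi(w)\,dw,\qquad\Phi(w)=\big(w(1-w)\big)^{2h}\frac{R(w)Z^*(1,w)}{\nu+w}.
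\]
So it suffices to find $j$ with $\mu_j\neq0$. The only pole of $Z^*(1,w)$ is at $w=0$, and it has order $2h$. Hence $\Phi$ is holomorphic and decays exponentially in $0\leq\re(w)\leq1$, with $\Phi(0)\neq0$ and $\Phi(1)=0$. Moving the contour to $\re(w)=\frac12$ gives
\[
\mu_j=\frac1{4\pi}\int_\R\big(\tfrac14+t^2\big)^j\phi(t)\,dt,\qquad\phi(t)=\Phi(\tfrac12+it)+\Phi(\tfrac12-it).
\]
If every $\mu_j$ vanished, all moments of the even function $\phi$ would vanish. Its Fourier transform is analytic near the real line, so $\phi$ would be zero. Then $\Phi(w)+\Phi(1-w)=0$ identically, which is false at $w=0$.
\end{proof}

\section{Elliptic part of the trace formula}
Up to constant factors, $A_{\id}$ and $A_{\unip}$ are multiplicative. Therefore
\begin{equation}\label{eq:euler}
T^\rho_{\id}(s)=\frac\nu{12}\prod_p\Psi(p^{-s},p^{-1}),\qquad T^\rho_{\unip}(s)=-\frac12\prod_p\Psi(p^{-s},1),
\end{equation}
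where $\Psi(x,y)=\sum_{M,j\geq0}[\Sym^M\rho:\sigma_{2j}]\,x^My^j$.

\begin{lemma}\label{lem:id}
The identity term $T^\rho_{\id}$ is holomorphic in $\re(s)>\beta_h$, except for possible poles at $s=\frac12$ and $s=\frac13$. For $\rho=\sigma_1,\sigma_2$ it is meromorphic on $\C$.
\end{lemma}
\begin{proof}
If $h=1$, then $\rho$ is $\sigma_1$ or $\sigma_2$, and $\beta_1=0$. From $\Sym^M\sigma_1=\sigma_M$ and $\Sym^M\sigma_2=\sigma_{2M}\oplus\sigma_{2M-4}\oplus\cdots$ we get
\[
T^1_{\id}(s)=\frac\nu{12}\zeta(2s+1),\qquad T^2_{\id}(s)=\frac\nu{12}\zeta(2s)\zeta(s+1).
\]
If $h\geq2$, then $\beta_h\geq\frac14$. Put $e_M=[\Sym^M\rho:\sigma_0]$, so that $e_1=0$. For $|y|\leq1$ the series $\Psi(x,y)$ is majorized by $(1-|x|)^{-N}$. Hence, for $|x|\leq2^{-1/4}$,
\[
(1-x^2)^{e_2}(1-x^3)^{e_3}\Psi(x,y)=1+O(|x|^4+|xy|).
\]
So $T^\rho_{\id}$ is $\zeta(2s)^{e_2}\zeta(3s)^{e_3}$ times a function holomorphic in $\re(s)>\frac14$.
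\end{proof}

Newton and Thorne \cite[Theorem A]{NT} proved that every symmetric power $\Sym^k$, $k\geq1$, of a cuspidal eigenform of level one is a cuspidal automorphic representation of $\GL_{k+1}$. By \cite{GJ}, each $L(s,f,\sigma_k)$ is entire. Hence the left side of \eqref{eq:TF} is entire, and
\begin{equation}\label{eq:ell}
T^\rho_{\Ell}=-T^\rho_{\hu}-T^\rho_{\id}+(\text{an entire function}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
The assertions of (1) in the half-plane $\re(s)>\beta_h$ follow from \eqref{eq:ell}, Proposition \ref{prop:hu} and Lemma \ref{lem:id}. For $k=1,2$ put $c=k\nu/2$. Then \eqref{eq:huJ} reads
\[
-T^k_{\hu}(s)=\zeta(s)^{k-1}\Big(\frac12\zeta(2s)+\sum_{b\geq1}b^{-s-c}\sum_{a<b}a^{-s+c}\Big).
\]
Apply the Euler--Maclaurin formula of order $M$ to the inner sum. The double sum becomes
\[
\zeta(s-c)\zeta(s+c)+\sum_{j=0}^{M}c_j(s)\zeta(2s-1+j)+E_M(s),
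\]
with rational functions $c_j$ and with $E_M$ holomorphic in $\re(s)>1-M/2$. As $M$ is arbitrary, this completes (1).

By \eqref{eq:ell}, the function $T^{k,\xi\neq0}_{\Ell}+T^{k,\xi=0}_{\Ell}+T^k_{\hu}$ is holomorphic at $s=1$. So (2) follows from Theorem \ref{thm:cancel}(1).

For (3), the Lindel\"of hypothesis gives $\beta_h\leq\frac12$ for all $h$, and then (1) applies. Conversely, suppose that it fails. Choose $h$ with $\beta_h>\frac12$, and take $\rho=\sigma_1^{\oplus h}$. By \eqref{eq:ell}, and because $T^\rho_{\id}$ is holomorphic in $\re(s)>\frac12$ by the proof of Lemma \ref{lem:id}, it suffices to show that $T^\rho_{\hu}$ is singular at $s=\beta_h$.

For $\beta_h<\re(s)<1$, formula \eqref{eq:left} with $w=2iv$ gives
\[
-T^\rho_{\hu}(s)+2S(s)=\frac1{2\pi}\int_\R\frac{2\nu}{\nu^2+4v^2}\,\zeta(s+iv)^h\zeta(s-iv)^h\,dv,
\]
and $S$ is holomorphic in $\re(s)<1$. Write
\[
\frac{2\nu}{\nu^2+4v^2}=\frac{\nu}{2(s^2+v^2)}+K(s,v).
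\]
For $s$ near $\beta_h$, the function $K$ is holomorphic in $s$ and is $O((1+v^2)^{-2})$.

The mean value $\int_1^T|\zeta(\alpha+it)|^{2h}dt$ is $O(T^2)$ for each $\alpha\in(\beta_h,1)$, by \eqref{eq:parseval}, and it grows polynomially for $\alpha=0$. By the convexity of mean values \cite[\S7.8]{Titchmarsh}, it is $O(T^3)$ uniformly for $\alpha$ in a neighborhood of $\beta_h$. So the contribution of $K$ is holomorphic at $\beta_h$.

By \eqref{eq:parseval} and analytic continuation, the other term contributes $\frac\nu2\int_0^\infty\Delta_h(x)^2x^{-2s-1}dx$. The integral over $(0,1)$ is holomorphic in $\re(s)<1$. The integral over $(1,\infty)$ is the Mellin transform of a nonnegative function, with abscissa of convergence $\beta_h$. By Landau's theorem it is singular at $s=\beta_h$.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item A related criterion for the Lindel\"of hypothesis, in terms of the Mellin transforms of $|\zeta(\frac12+it)|^{2h}$, is given by Ivi\'c \cite{Ivic}.
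\item Suppose that $\zeta$ has no zero in $\re(s)>\Theta$. Littlewood's argument \cite[\S14.2]{Titchmarsh} gives $\zeta(\alpha+it)\ll|t|^\epsilon$ for $\alpha>\Theta$, and hence $\beta_h\leq\Theta$ for all $h$. The recent preprint \cite{QRH} obtains $\Theta=\frac78$. With that result, the continuation in Theorem \ref{thm:elliptic}(1) reaches $\re(s)>\frac78$ for every $\rho$. None of our theorems depends on it.
\end{enumerate}
\end{remark}

\section{An Euler product}
Let $\rho=\sigma_k$ and $P_k(x)=\Psi(x,1)$. Each $\sigma_{2j}$ contains the weight $0$ exactly once, and the odd symmetric powers do not contain it. So the coefficient of $x^M$ in $P_k$ counts the multisets of $M$ weights of $\sigma_k$ with sum zero. Put $(v)_j=\prod_{i=1}^j(1-v^i)$, and
\[
(X,D_k)=\begin{cases}\big(x,\ 2h^2-h-1\big)&k=2h,\\ \big(x^2,\ 2h^2-2h\big)&k=2h-1.\end{cases}
\]
The first lemma follows Springer's method for the Poincar\'e series of binary forms \cite{Springer,Bedratyuk}.

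\begin{lemma}\label{lem:rational}
We have $P_k(x)=\mathcal N_k(X)/(X)_k$, where $\mathcal N_k\in\Z[X]$ has constant term $1$ and degree at most $D_k$.
\end{lemma}
\begin{proof}
For $0<|x|<1$, the value $P_k(x)$ is the mean of $\prod_m(1-xz^{-m})^{-1}$ over $|z|=1$. Taking residues inside the circle gives
\[
P_k(x)=\sum_{0\leq j<k/2}\frac1{k-2j}\sum_{z^{k-2j}=x}\frac{(-1)^jz^{j(j+1)}}{(z^2)_j\,(z^2)_{k-j}}.
\]
In each summand $X$ is a power of $z^2$. So $(z^2)_j(z^2)_{k-j}$ divides $(z^2)_k$, which divides $(X)_k$, as polynomials in $z$. It follows that $(X)_kP_k(x)$ is a polynomial in $x$. It also lies in $1+X\Z[[X]]$, since for odd $k$ a zero sum needs an even number of weights.

As $x\to\infty$, each summand is $O(|z|^{-(k-j)(k-j+1)})$, and
\[
(k-j)(k-j+1)=(k+1)(k-2j)+j(j+1).
\]
So the rational function $P_k$ is $O(|x|^{-k-1})$. Since $(X)_k$ has degree $k(k+1)/2$ in $X$, the bound on the degree follows.
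\end{proof}

\begin{lemma}\label{lem:roots}
All roots of $\mathcal N_k$ lie on the unit circle if and only if $k\leq4$.
\end{lemma}
\begin{proof}
We have $P_1=(1-x^2)^{-1}$ and $P_2=(1-x)^{-1}(1-x^2)^{-1}$. For $k=3$ or $4$, remove all zeros and all opposite pairs from a multiset with sum zero. What remains consists of copies of one of $\pm\{1,1,1,-3\}$, respectively of one of $\pm\{2,2,-4\}$. Hence
\[
P_3=\frac{1+x^4}{(1-x^2)^2(1-x^4)},\qquad P_4=\frac{1+x^3}{(1-x)(1-x^2)^2(1-x^3)}.
\]

Now let $k\geq5$, so that $h\geq3$. Write $\mathcal N_k(X)=\prod_i(1-\alpha_iX)$, and put $\pi_j=-\sum_i\alpha_i^j$. This is the coefficient of $X^j$ in $X\frac{d}{dX}\log\mathcal N_k$. Suppose that all $|\alpha_i|=1$. Then $|\pi_j|\leq D_k$ for all $j$.

Let $b_k$ count the multisets of four nonzero weights that have sum zero and contain no opposite pair. A relation among four positive weights, with no weight on both sides, gives two such multisets, which are negatives of each other. The relations $1+1+1=3$, $1+1+3=5$ and $1+5=3+3$ give $b_5\geq6$. The relations $2+2+2=6$ and $2+6=4+4$ give $b_6\geq4$.

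Let $m_1<\dots<m_{h+1}$ be the positive weights of $\sigma_{k+2}$. The new weight $m_{h+1}$ occurs in the $h$ relations
\[
m_{h+1}=m_1+m_1+(m_{h+1}-2m_1),\qquad m_{h+1}+m_{i-1}=m_h+m_i\quad(2\leq i\leq h).
\]
Therefore $b_{k+2}\geq b_k+2h$. Note also that $X\frac d{dX}\log(X)_k=-X-3X^2-4X^3-7X^4-\cdots$.

If $k$ is even, then $(1-X)P_k=1+hX^2+aX^3+\big(\binom{h+1}2+b_k\big)X^4+\cdots$ for some integer $a$. This gives $\pi_4=2h+4b_k-6$. For $k=6$ we get $\pi_4\geq16>14=D_6$. On passing from $k$ to $k+2$, the number $\pi_4$ grows by at least $8h+2$, while $D_k$ grows by $4h+1$. So $\pi_4>D_k$ for all even $k\geq6$, a contradiction.

If $k$ is odd, then $P_k=1+hX+\big(\binom{h+1}2+b_k\big)X^2+\cdots$. This gives $\pi_1=h-1$ and $\pi_2=h+2b_k-3$. For $k=5$ we get $\pi_2\geq12=D_5$. On passing from $k$ to $k+2$, the number $\pi_2$ grows by at least $4h+1$, while $D_k$ grows by $4h$. So $\pi_2\geq D_k$ for all odd $k\geq5$. This forces $\alpha_i^2=-1$ for every $i$. Then $\pi_1$ has real part zero, which contradicts $\pi_1=h-1$.
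\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Let $\mathcal N\in\Z[X]$ have constant term $1$. Estermann's theorem \cite{Estermann} states that $\prod_p\mathcal N(p^{-s})$ is meromorphic in $\re(s)>0$. It is meromorphic on $\C$ if all roots of $\mathcal N$ lie on the unit circle, and otherwise it has the natural boundary $\re(s)=0$.

By \eqref{eq:euler} and Lemma \ref{lem:rational}, the function $-2T^k_{\unip}(s)$ is the product of finitely many factors $\zeta(js)$ with $\prod_p\mathcal N_k(p^{-s})$ if $k$ is even, and with $\prod_p\mathcal N_k(p^{-2s})$ if $k$ is odd. Lemma \ref{lem:roots} now gives the assertions on $T^k_{\unip}$. The semisimple part differs from $-T^k_{\unip}$ by the left side of \eqref{eq:TF}, which is entire.
\end{proof}

\begin{thebibliography}{Che26b}

\bibitem[Alt15]{AltugI} S.~A. Altu\u{g}, \emph{Beyond endoscopy via the trace formula I: Poisson summation and isolation of special representations}, Compos. Math. \textbf{151} (2015), 1791--1820.

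\bibitem[Alt20]{AltugIII} S.~A. Altu\u{g}, \emph{Beyond endoscopy via the trace formula III: The standard representation}, J. Inst. Math. Jussieu \textbf{19} (2020), 1349--1387.

\bibitem[Art17]{Arthur} J.~Arthur, \emph{Problems beyond endoscopy}, Representation theory, number theory, and invariant theory, Progr. Math. 323, Birkh\"auser, 2017, 23--45.

\bibitem[Bed09]{Bedratyuk} L.~Bedratyuk, \emph{The Poincar\'e series of the covariants of binary forms}, arXiv:0904.1325.

\bibitem[Che26a]{ChengSym} Y.~Cheng, \emph{Beyond endoscopy for the symmetric square representation: The simple trace formula case}, arXiv:2607.25383.

\bibitem[Che26b]{Cheng5} Y.~Cheng, \emph{Beyond endoscopy for $\GL_2$ over $\Q$ with ramification 5: cancellation theory}, arXiv:2608.15553.

\bibitem[Dav00]{Davenport} H.~Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem[Est28]{Estermann} T.~Estermann, \emph{On certain functions represented by Dirichlet series}, Proc. London Math. Soc. (2) \textbf{27} (1928), 435--448.

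\bibitem[FLN10]{FLN} E.~Frenkel, R.~Langlands and B.~C. Ng\^o, \emph{Formule des traces et fonctorialit\'e: le d\'ebut d'un programme}, Ann. Sci. Math. Qu\'ebec \textbf{34} (2010), 199--243.

\bibitem[GJ72]{GJ} R.~Godement and H.~Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[HB81]{HB} D.~R. Heath-Brown, \emph{Mean values of the zeta-function and divisor problems}, Recent progress in analytic number theory, Vol.~1, Academic Press, 1981, 115--119.

\bibitem[Ivi06]{Ivic} A.~Ivi\'c, \emph{The Laplace and Mellin transforms of powers of the Riemann zeta-function}, arXiv:math/0605721.

\bibitem[JZ87]{JZ} H.~Jacquet and D.~Zagier, \emph{Eisenstein series and the Selberg trace formula II}, Trans. Amer. Math. Soc. \textbf{300} (1987), 1--48.

\bibitem[Lan04]{Langlands} R.~P. Langlands, \emph{Beyond endoscopy}, Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004, 611--697.

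\bibitem[NT21]{NT} J.~Newton and J.~A. Thorne, \emph{Symmetric power functoriality for holomorphic modular forms}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{134} (2021), 1--116.

\bibitem[Ope26]{QRH} OpenAI, \emph{The quasi-Riemann hypothesis: A zero-free half-plane $\Re s>7/8$}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Sar01]{Sarnak} P.~Sarnak, \emph{Comments on Robert Langlands' lecture ``Endoscopy and Beyond''}, letter, April 2001.

\bibitem[Spr80]{Springer} T.~A. Springer, \emph{On the invariant theory of $\mathrm{SU}_2$}, Indag. Math. \textbf{42} (1980), 339--345.

\bibitem[SY13]{SY} K.~Soundararajan and M.~P. Young, \emph{The prime geodesic theorem}, J. Reine Angew. Math. \textbf{676} (2013), 105--120.

\bibitem[Tit86]{Titchmarsh} E.~C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D.~R. Heath-Brown, Oxford Univ. Press, 1986.

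\bibitem[War26]{Warade} P.~P. Warade, \emph{Jacquet-Zagier treatment of the beyond endoscopy trace formula for $\GL_2$}, arXiv:2609.01990.

\bibitem[Zag77]{Zagier} D.~Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977, 105--169.

\end{thebibliography}

\end{document}
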